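\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Transience for Grid Functions: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Iommi and Todd on the phase transitions of grid functions. It rests on the fact that a conformal probability measure has total mass one. The examples are explicit, and we also determine their modes of recurrence.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in thermodynamic formalism is to describe how a family of potentials $\{t\phi:t\in\R\}$ passes from recurrence to transience. In the examples going back to Hofbauer \cite{H} this happens once, and the pressure is affine from then on. Sarig \cite{S} showed, for countable Markov shifts, that recurrence can be regained as $t$ grows. Iommi and Todd \cite[Theorem 6.1]{IT} realised this behaviour on the full shift on three symbols, using grid functions. Their pressure functions decrease, become constant, and may then increase, and the transition at the start of the constant piece can be made either smooth or of first order.

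The proof in \cite{IT} induces to a shift on a countable alphabet. It uses the pressure and the Gibbs measures of the induced system, Abramov's formula, and the expression for the derivative of the pressure in terms of equilibrium states. The increasing piece is obtained by a perturbation. Our purpose is to prove the theorem without any of these. We add up the masses that a conformal measure gives to the level sets of the potential. This yields a scalar equation for the pressure, and the rest is calculus. All four cases of the theorem come from one formula with two parameters.

Equations of this type are classical. They occur for Hofbauer's potentials in \cite{H,L,CL} and for the homogeneous pinning model in \cite[Chapter 2]{G}, where the order of the transition is also decided by the finiteness of a mean return time. The addition of masses is used in \cite[Lemma 4.1]{IT} to detect transience when the pressure is already known; here it determines the pressure. What we contribute is this shorter route to the theorem, together with the examples. Arbitrary admissible pressure functions can now be realised by continuous potentials \cite{KQ,HLT}, but those theorems do not provide grid functions or modes of recurrence.

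\section{Pressure, conformal measures and recurrence}
\label{sec:defs}

Let $\sigma$ be the shift on $\Sigma=\{1,2,3\}^{\N_0}$. For a word $v$ and a set $A\subset\Sigma$ we write $vA=\{vx:x\in A\}$, and $[v]=v\Sigma$ is the corresponding cylinder. Let $\psi:\Sigma\to\R$ be continuous and put $S_n\psi=\sum_{j<n}\psi\circ\sigma^j$. The \emph{pressure} $P(\psi)$ is the supremum of $h(\mu)+\int\psi\,d\mu$ over the invariant probability measures $\mu$. The Variational Principle \cite[Chapter 9]{W} states that
\begin{equation}\label{eq:vp}
P(\psi)=\lim_{n\to\infty}\frac1n\log\sum_{|v|=n}\sup_{[v]}e^{S_n\psi}.
\end{equation}
This is the only result from thermodynamic formalism that we assume.

The \emph{transfer operator} is $L_\psi g(x)=\sum_{\sigma y=x}e^{\psi(y)}g(y)$. A probability measure $m$ is \emph{$(\psi-P(\psi))$-conformal} if $L_\psi^*m=e^{P(\psi)}m$. In that case, for every word $v$ of length $n$ and every Borel set $A$,
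\begin{equation}\label{eq:conf}
m(vA)=\int_A e^{S_n\psi(vx)-nP(\psi)}\,dm(x).
\end{equation}
The following fact is standard. We recall the argument.

\begin{lema}\label{lem:exist}
Every continuous $\psi$ has a $(\psi-P(\psi))$-conformal measure.
\end{lema}

\begin{proof}
By the Schauder--Tychonoff Theorem, the map $m\mapsto L_\psi^*m/(L_\psi^*m)(\Sigma)$ fixes a probability measure $m$. Thus $L_\psi^*m=\lambda m$ and $\lambda^n=\int L_\psi^n1\,dm$. Now $L_\psi^n1(x)=\sum_{|v|=n}e^{S_n\psi(vx)}$. By uniform continuity this differs from the sum in \eqref{eq:vp} by a factor $e^{o(n)}$, uniformly in $x$. Hence $\log\lambda=P(\psi)$.
\end{proof}

A Borel set $W$ is \emph{wandering} if the sets $\sigma^{-j}W$, $j\ge0$, are disjoint. A measure is \emph{conservative} if it vanishes on all wandering sets.

\begin{defi}[{\cite[Definition 2.5]{IT}}]
The potential $\psi$ is \emph{recurrent} if it has a conservative $(\psi-P(\psi))$-conformal measure $m$, and \emph{transient} otherwise. A recurrent potential is \emph{positive recurrent} if some invariant probability measure is absolutely continuous with respect to $m$, and \emph{null recurrent} otherwise.
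\end{defi}

In \cite{IT} the measure $m$ must also be non-singular and weakly expanding. Both conditions are automatic here: the first follows from \eqref{eq:conf}, and the second holds because $\sigma^n$ maps each $n$-cylinder bijectively onto $\Sigma$.

The remainder of the paper is arranged as follows.
\begin{itemize}
\item The theorem is stated at the start of Section~\ref{sec:grid}.
\item Sections~\ref{ssec:mass} and \ref{ssec:smooth} describe the pressure of a general grid function, and Section~\ref{ssec:ex} completes the proof by giving the examples.
\item Section~\ref{ssec:rec}, which the theorem does not need, treats recurrence.
\end{itemize}

\section{Transitions for grid functions}
\label{sec:grid}

For $n\ge0$ let $M_n$ be the set of points whose first symbol $2$ is in position $n$. These sets, together with $B=\{1,3\}^{\N_0}$, partition $\Sigma$.

\begin{defi}
Given real numbers $(a_n)_{n\ge0}$ with $a_n\to0$, the associated \emph{grid function} $\phi$ equals $a_n$ on $M_n$ and $0$ on $B$. We write $p(t)=P(t\phi)$ and $s_n=a_0+\dots+a_{n-1}$.
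\end{defi}

Since $a_n\to0$, the function $\phi$ is continuous and $s_n=o(n)$. Grid functions are due to Markley and Paul \cite{MP}.

\begin{rem}
In \cite{IT} the grid is written using the sets $X_n\subset[2]$ of first return time $n$, so that $M_n=\sigma(X_{n+1})$. The computations there take the sum of $\phi$ over a return of length $n$ to be $s_n$, which is the convention above. One cannot place the values on the sets $X_n$ themselves: a bounded potential vanishing off $[2]$ has pressure greater than $\log 2$, as Bernoulli measures with a small weight on the symbol $2$ show.
\end{rem}

\begin{teo}[Iommi and Todd]\label{thm:main}
Each of the following holds for some grid function.
\begin{enumerate}
\item $D^-p(1)<0$, and $p=\log2$ on $[1,\infty)$.
\item $D^-p(1)<0$, and there is $t_1>1$ such that $p=\log 2$ on $[1,t_1]$ and $Dp>0$ on $(t_1,\infty)$.
\item $Dp<0$ on $(-\infty,1)$, the function $p$ is $C^1$ at $1$, and $p=\log2$ on $[1,\infty)$.
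\item $Dp<0$ on $(-\infty,1)$, the function $p$ is $C^1$ at $1$, and there is $t_1>1$ such that $p=\log 2$ on $[1,t_1]$ and $Dp>0$ on $(t_1,\infty)$.
\end{enumerate}
\end{teo}

Our examples also have the further properties described in \cite{IT}.
\begin{itemize}
\item In every case $t\phi$ is positive recurrent outside the constant piece. In the interior of that piece $t\phi$ is transient, and has a conformal measure which is not conservative.
\item In cases (1) and (2), at each endpoint of the constant piece, $p$ is not differentiable and $t\phi$ is positive recurrent.
\item In cases (3) and (4), $p$ is $C^1$ on $\R$ and $t\phi$ is null recurrent at each endpoint.
\end{itemize}

\subsection{The mass of a conformal measure}
\label{ssec:mass}

Fix a grid function and set
\[
u(t)=p(t)-\log2,\qquad w_n(t)=\tfrac12e^{ts_n-nu(t)},\qquad G(t)=\tfrac12\sum_{n\ge1}e^{ts_n}\in(0,\infty].
\]
The function $u$ is finite and convex, being a supremum of affine functions, and so it is continuous. The measure of maximal entropy on $B$ shows that $u\ge0$.

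\begin{lema}\label{lem:mass}
We have $\sum_{n\ge1} w_n(t)\le1$, with equality if $u(t)>0$. Consequently $u(t)>0$ if and only if $G(t)>1$.
\end{lema}

\begin{proof}
Let $m$ be a $(t\phi-p(t))$-conformal measure. The set $M_{n-1}$ consists of $2^{n-1}$ cylinders of length $n$, and on each of them $S_n\phi=a_{n-1}+\dots+a_0=s_n$. So \eqref{eq:conf} gives $m(M_{n-1})=2^{n-1}e^{ts_n-np(t)}=w_n(t)$, and therefore
\begin{equation}\label{eq:mass}
m(B)+\sum_{n\ge1}w_n(t)=1.
\end{equation}
Since $B=1B\sqcup3B$, \eqref{eq:conf} also gives $m(B)=e^{-u(t)}m(B)$. Thus $m(B)=0$ if $u(t)>0$, which proves the first claim. If $u(t)=0$ then $G(t)=\sum w_n(t)\le1$, and if $u(t)>0$ then $G(t)>\sum w_n(t)=1$.
\end{proof}

\subsection{Smoothness of the pressure}
\label{ssec:smooth}

As $s_n=o(n)$, the series $F(t,z)=\frac12\sum_n e^{ts_n-nz}$ converges locally uniformly for complex $t$ and $\operatorname{Re}z>0$. For real $t$ and $z>0$ we have $\partial_zF<0$. On the open set $\{u>0\}$, Lemma~\ref{lem:mass} says that $F(t,u(t))=1$. By the Implicit Function Theorem, $u$ is real analytic on this set, with
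\begin{equation}\label{eq:der}
Du(t)=\frac{\sum_n s_nw_n(t)}{R(t)},\qquad\text{where } R(t):=\sum_n nw_n(t).
\end{equation}
It remains to study the endpoints of the interval $\{u=0\}$.

\begin{lema}\label{lem:end}
Suppose that $G(t')<1$ for some $t'$, and let $t_*$ be an endpoint of $\{u=0\}$ with $G(t_*)=1$. If $R(t_*)=\infty$ then $u$ is $C^1$ at $t_*$. If $R(t_*)<\infty$ then $u$ is not differentiable at $t_*$.
\end{lema}

\begin{proof}
Both $t'$ and $t_*$ lie in $\{u=0\}$, so $u$ vanishes just to one side of $t_*$ and is positive on the other.

Suppose that $R(t_*)=\infty$. By Fatou's Lemma, $R(t)\to\infty$ as $t\to t_*$. Given $\eps>0$, choose $C$ with $|s_n|\le\eps n+C$ for all $n$. On the side where $u>0$, \eqref{eq:der} gives $|Du(t)|\le\eps+C/R(t)$. Hence $Du(t)\to0$ from both sides, and $u$ is $C^1$ at $t_*$ by the Mean Value Theorem.

Suppose that $R(t_*)<\infty$. Then $S=\sum_n s_nw_n(t_*)$ converges absolutely. Using $e^x\ge1+x$ and $\sum_n w_n(t_*)=1$, we obtain for every $t$
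\[
1\ge\sum_n w_n(t)=\sum_n w_n(t_*)e^{(t-t_*)s_n-nu(t)}\ge1+(t-t_*)S-u(t)R(t_*).
\]
At $t=t'$ the first inequality is strict and $u(t')=0$, so $S\ne0$. Thus $u(t)\ge(t-t_*)S/R(t_*)$ gives a supporting line of non-zero slope at $t_*$. The horizontal axis is a second supporting line there, so $u$ is not differentiable at $t_*$.
\end{proof}

\subsection{The examples}
\label{ssec:ex}

For $\theta\in\{\frac12,\frac45\}$ and $\gamma\in(1,3]$ let
\[
q_1=\theta,\qquad q_n=c\,(n+100)^{-\gamma}\quad(n\ge2),
\]
where $c$ is chosen so that $\sum_n q_n=1$. Put $a_0=\log2\theta$, and $a_n=\log(q_{n+1}/q_n)$ for $n\ge1$. Then $a_n\to0$ and $e^{s_n}=2q_n$, so
\[
G(t)=\sum_{n\ge1}q_n(2q_n)^{t-1},\qquad G(1)=1.
\]
The function $G$ is convex. It is finite for $t\ge1$, because $2q_n<1$ for $n\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The parameter $\theta$ fixes the shape of $p$. If $\theta=\frac12$ then $2q_1=1$, so $G>1$ on $(-\infty,1)$ and $G<1$ on $(1,\infty)$.

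If $\theta=\frac45$ then
\[
\frac15=\sum_{n\ge2}q_n\ge c\int_{102}^\infty x^{-\gamma}\,dx=\frac{102\,q_2}{\gamma-1}\ge51q_2,
\]
so $2q_n<\frac1{125}$ for $n\ge2$. Since $(\frac54)^2<\frac85<(\frac65)^3$, we get
\[
G(\tfrac43)<\tfrac45\cdot\tfrac65+\tfrac15\cdot\tfrac15=1,\qquad G(\tfrac32)>\tfrac45\cdot\tfrac54=1.
\]
Hence $G(t_1)=1$ for some $t_1\in(\frac43,\frac32)$. By convexity, $G<1$ on $(1,t_1)$ and $G>1$ outside $[1,t_1]$.

By Lemma~\ref{lem:mass}, the set where $p=\log2$ is $[1,\infty)$ if $\theta=\frac12$, and $[1,t_1]$ if $\theta=\frac45$. Outside this set $p$ is differentiable and greater than $\log 2$. Convexity then gives $Dp<0$ on $(-\infty,1)$ and, if $\theta=\frac45$, $Dp>0$ on $(t_1,\infty)$.

The parameter $\gamma$ fixes the smoothness. At an endpoint $t_*$, the series $R(t_*)=\frac12\sum_n n(2q_n)^{t_*}$ converges if and only if $\gamma t_*>2$, and we know that $1\le t_*<\frac32$. We apply Lemma~\ref{lem:end}. For $\gamma=3$, $p$ is not differentiable at any endpoint; in particular $D^-p(1)<D^+p(1)=0$. For $\gamma=\frac43$, $p$ is $C^1$ at every endpoint. Cases (1), (2), (3) and (4) are therefore given respectively by
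\[
(\theta,\gamma)=(\tfrac12,3),\quad(\tfrac45,3),\quad(\tfrac12,\tfrac43),\quad(\tfrac45,\tfrac43).\qedhere
\]
\end{proof}

\subsection{Modes of recurrence}
\label{ssec:rec}

Note that $R(t)<\infty$ whenever $u(t)>0$, since $s_n=o(n)$. So the statements about recurrence listed after Theorem~\ref{thm:main} follow from the values of $G$ and $R$ found above and the next proposition. Its proof uses standard renewal arguments.

\begin{prop}
Let $\phi$ be a grid function. If $G(t)<1$ then $t\phi$ is transient. If $G(t)\ge1$ then $t\phi$ is recurrent, and it is positive recurrent if and only if $R(t)<\infty$.
\end{prop}

\begin{proof}
Let $m$ be any $(t\phi-p(t))$-conformal measure. If $G(t)<1$ then $m(B)>0$ by \eqref{eq:mass}, so $m(2B)>0$ by \eqref{eq:conf}. The set $2B$ is wandering, because $\sigma^{-j}(2B)$ consists of the points whose last symbol $2$ is in position $j$. Hence $m$ is not conservative.

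If $G(t)\ge1$ then $\sum_n w_n(t)=1$ by Lemma~\ref{lem:mass}, so $m(B)=0$. Call a word a \emph{block} if it ends in $2$ and contains no other $2$. For a block $b$, the sum $S_{|b|}\phi$ is constant on $[b]$, so \eqref{eq:conf} reads $m(bA)=m([b])m(A)$. Thus, under $m$, a point is a concatenation of independent and identically distributed blocks. The length $\tau$ of the first block has mean $R(t)$. The map $Tx=\sigma^{\tau(x)}x$, which deletes that block, preserves $m$. No point of a wandering set returns to it under $T$, so $m$ is conservative by the Poincar\'e Recurrence Theorem.

If $R(t)<\infty$ then $\mu=\sum_{j\ge0}\sigma^j_*(m|_{\{\tau>j\}})$ has mass $R(t)$, and $\mu\ll m$ by non-singularity. It is invariant, since
\[
\sigma_*\mu=\sum_{j\ge1}\sigma^j_*(m|_{\{\tau>j\}})+T_*m=\mu.
\]
If $R(t)=\infty$ then, by the Strong Law of Large Numbers, the symbol $2$ has frequency zero in $m$-almost every point. An invariant probability measure $\mu\ll m$ would then satisfy $\mu([2])=0$, and so $\mu(B)=1$. This contradicts $m(B)=0$.
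\end{proof}

\begin{rem}
The two transitions need not be of the same kind. For $(\theta,\gamma)=(\frac45,2)$ we have $R(1)=\infty$ and $R(t_1)<\infty$, so $p$ is $C^1$ at $1$ and has a corner at $t_1$. This depends only on the estimate $e^{s_n}\asymp n^{-2}$. Hence, for tail exponents $\gamma\le2$, Proposition 6.1 and Lemma 6.4 of \cite{IT} require the additional hypothesis $\gamma t_1\le2$. The statement of Theorem~\ref{thm:main} is unaffected, and our example for case (4) satisfies this hypothesis.
\end{rem}

\end{document}
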